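\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\Sym}{Sym}

\title[Recognizing generalized Bott manifolds]{Quasitoric manifolds with the cohomology of a generalized Bott manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Masuda and Suh proved that a quasitoric manifold with the rational cohomology ring of a product of complex projective spaces is equivalent to a generalized Bott manifold. We determine exactly which towers of projective bundles can replace the product in this theorem. They include every tower whose $\C P^1$-stages, if any, come first. For an arbitrary tower, the quasitoric manifold is still homeomorphic to a generalized Bott manifold if its dimension is at most $8$ or its second Betti number is at most $2$, and both bounds are sharp. We also determine the polytopes over which the rational hypothesis implies the integral one. Finally, we construct a quasitoric manifold with the integral cohomology ring of a generalized Bott manifold which is not homotopy equivalent to any tower of projective bundles. This answers a question of Choi, Park and Suh.
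\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds were introduced by Davis and Januszkiewicz \cite{DJ} as topological counterparts of smooth projective toric varieties. Such a manifold is closed, has dimension $2n$, and carries a locally standard action of $(S^1)^n$ with a simple polytope as orbit space. Two of them over the same polytope are \emph{equivalent} if some homeomorphism between them covers the identity and is equivariant up to an automorphism of the torus.

Over a product of simplices the basic examples come from sequences
\[
B_m\longrightarrow B_{m-1}\longrightarrow\cdots\longrightarrow B_0=\{\text{a point}\},\qquad B_j=\PP(E_j),
\]
where $E_j$ is a complex vector bundle of rank at least two over $B_{j-1}$. We call such a sequence, and also its top manifold, a \emph{projective tower}. If every $E_j$ is a sum of line bundles, the sequence is a \emph{generalized Bott tower} and $B_m$ is a \emph{generalized Bott manifold}. These manifolds are quasitoric, and their characteristic matrices were identified by Dobrinskaya \cite{Do} and by Choi, Masuda and Suh \cite{CMS}.

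Our starting point is \cite[Theorem 8.1]{CMS}, by which a quasitoric manifold over $\prod\Delta^{n_i}$ with the rational cohomology ring of $\prod\C P^{n_i}$ is equivalent to a generalized Bott manifold. Choi, Park and Suh \cite[Section 4]{CPS} asked whether a quasitoric manifold with the cohomology ring of an arbitrary generalized Bott manifold must be equivalent, or at least homeomorphic, to one. With integral coefficients, equivalence is known over cubes \cite{MP,CS}. For second Betti number two, homeomorphism always holds, while equivalence can fail, though only when the fiber is $\C P^1$ \cite{CPS}. A related result for projective bundles over toric surfaces is in \cite{CP}. More recently, Fu, So, Song and Theriault \cite{FSST} showed that over a product of simplices the integral cohomology ring determines the homotopy type after inverting small primes, and Fu, Gong, Ivanov and Li \cite{FGIL} disproved cohomological rigidity for toric and quasitoric manifolds in general. Neither result decides the question above.

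In this paper we answer it, for both conclusions and both coefficient rings. Let $M$ be a quasitoric manifold with $H^*(M;\Q)\cong H^*(B;\Q)$ as graded rings, where $B$ is any projective tower. Then the orbit polytope of $M$ is a product $P=\prod_{i=1}^m\Delta^{n_i}$, and we prove the following.
\begin{enumerate}
\item If the stages of $B$ with fiber $\C P^1$ precede all the others, for instance if there are none, then $M$ is equivalent to a generalized Bott manifold (Theorem~\ref{first}). This contains the three equivalence results just quoted from \cite{CMS}, \cite{MP,CS} and \cite{CPS}. More precisely, the rings for which equivalence can fail are exactly those of the \emph{resonant} towers of Definition~\ref{res} (Theorem~\ref{exact}).
\item The integral cohomology ring of $M$ is that of a generalized Bott manifold, unless $P$ has a factor $\Delta^{4h-1}\times\Delta^1\times\Delta^1$. Over every $P$ with such a factor there is a counterexample. If $P$ has no such factor, and $m\le2$ or all $n_i\le3$, then $M$ is homeomorphic to a generalized Bott manifold (Theorem~\ref{homeo}).
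\item Even with the integral cohomology ring of a generalized Bott manifold, $M$ need not be homotopy equivalent to any projective tower (Theorem~\ref{counter}). In our example $P$ has three factors, exactly one of which is an interval. Neither number can be lowered.
\end{enumerate}

The proof in \cite{CMS} passes the hypothesis to all facial submanifolds, and this step is not available for general towers. Instead we exchange the relations of $B$ for those of $M$ one at a time, and evaluate each on the common zeros of the remaining relations.

Here is the plan of the paper. Section 2 recalls the quotient construction, and Section 3 studies a rational version of its data. Section 4 contains the exchange argument and Theorem~\ref{first}. Section 5 analyzes the effect of a $\C P^1$-stage lying above a stage with larger fiber. Sections 6 and 7 apply this to Theorems~\ref{exact} and~\ref{homeo}. The integral counterexample occupies Section 8.

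\section{General facts}

Let $P=\prod_{i=1}^m\Delta^{n_i}$ with $n_i\ge1$, and put $d_i=n_i+1$. Let $G$ be a torus of rank $m$ with character lattice $\Lambda$, and let $W=(W_1,\dots,W_m)$, where $W_i$ is a list of $d_i$ elements of $\Lambda$, with repetitions allowed. A \emph{transversal} is a choice of one member from each list. If every transversal is a basis of $\Lambda$, then $G$ acts freely on the product of the unit spheres $S(W_i)$ of the representations with weights $W_i$, and
\[
M(W)=\bigl(S(W_1)\times\dots\times S(W_m)\bigr)/G
\]
is a quasitoric manifold over $P$. Up to equivalence, all quasitoric manifolds over $P$ arise in this way \cite[Lemma 3.2, Proposition 4.3]{CMS}. Changing the sign of a weight does not change the equivalence class. By \cite[Lemma 7.1]{CMS},
\begin{equation}\label{coh}
H^*(M(W);\Z)=\Sym\Lambda/(f_1,\dots,f_m),\qquad f_i=\prod_{w\in W_i}w .
\end{equation}
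This ring is torsion free, so it is determined by $\Lambda$ and the ideal which the $f_i$ generate over $\Q$. We write $L_w$ for the line bundle with first Chern class $w$. As a real bundle, $TM(W)$ is stably isomorphic to the sum of the $L_w$ over all members of all the lists \cite{DJ}.

For a projective tower, let $\gamma_j$ be the dual of the tautological line bundle of $\PP(E_j)$ and put $x_j=c_1(\gamma_j)$. Then
\begin{equation}\label{cohB}
H^*(B_m;\Z)=\Z[x_1,\dots,x_m]/(g_1,\dots,g_m),\qquad g_j=\sum_i c_i(E_j)\,x_j^{\operatorname{rank}E_j-i},
\end{equation}
and $TB_m$ is stably isomorphic to $\bigoplus_j\gamma_j\otimes E_j$.

The next lemma is a variant of the rigidity of products of simplices, due to Choi, Panov and Suh \cite{CPaS}.

\begin{lemma}\label{polytope}
If a quasitoric manifold $M$ has the rational cohomology ring of a projective tower, then its orbit polytope is a product of simplices.
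\end{lemma}

\begin{proof}
Let $m=b_2(M)$. The ring $H^*(M;\Q)$ is the quotient of the rational face ring by a regular sequence of linear forms \cite{DJ}, so the two rings have the same minimal number of relations. This number is $m$ by \eqref{cohB}. The Stanley--Reisner ideal has height $m$, so its $m$ monomial generators form a regular sequence and are pairwise coprime. Thus the minimal non-faces of the dual simplicial sphere are disjoint. They cover the vertex set because a sphere is not a cone. Hence this sphere is a join of boundaries of simplices.
\end{proof}

\section{Weight systems}

Let $V$ be a rational vector space of dimension $m$. We give its elements degree one and regard $\Sym V$ as the ring of polynomial functions on $V^*$.

\begin{definition}
A \emph{weight system} on $V$ consists of $m$ lists $W_i$ in $V$, of lengths $d_i\ge2$, whose transversals all have the same non-zero determinant up to sign. Its \emph{ideal} is $I(W)=(f_1,\dots,f_m)\subset\Sym V$, with $f_i$ as in \eqref{coh}. It is \emph{integral} if all transversals are bases of one lattice $\Lambda$. It is \emph{triangular} if, after renumbering the lists, there is a complete flag $V_1\subset\dots\subset V_m=V$ with $W_j\subset V_j$ for all $j$.
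\end{definition}

We change signs of members freely. In a triangular system the members of $W_j$ agree up to sign modulo $V_{j-1}$. By \cite[Lemma 5.1, Proposition 6.2, Theorem 6.4]{CMS}, an integral system $W$ is triangular if and only if $M(W)$ is equivalent to a generalized Bott manifold.

Choose one member from each of some of the lists and divide $V$ by their span. The remaining lists form a weight system on the quotient, which we call a \emph{face} of $W$. Its ideal is the image of $I(W)$, and it is triangular if $W$ is.

Suppose that a $q$-dimensional subspace $U$ contains $q$ of the lists. They form a weight system $W|U$ on $U$, and the others form a face $W/U$ on $V/U$. We may replace $W|U$ by any weight system on $U$ and still have a weight system on $V$. The system $W$ is triangular if and only if $W|U$ and $W/U$ are. If $W$ is integral and $W/U$ is triangular, then $M(W)$ is obtained from $M(W|U)$ by repeatedly projectivizing sums of line bundles, as in the proof of \cite[Proposition 6.2]{CMS}.

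We need two elementary lemmas. The matrix argument ending the first proof is known from \cite{Do,MP}.

\begin{lemma}\label{quad}
Suppose that all $d_i=2$ and that $V$ is spanned by vectors $v_1,\dots,v_h$ with $v_j^2\in I(W)+(v_1,\dots,v_{j-1})$ for every $j$. Then $W$ is triangular.
\end{lemma}

\begin{proof}
The hypothesis passes to faces. A two-dimensional face has lists $\{x,x+ay\}$ and $\{y,y+bx\}$ with $1-ab=\pm1$. Let $\alpha x+\beta y$ be the first non-zero image of a $v_j$. Its square must equal $\alpha^2x(x+ay)+\beta^2y(y+bx)$, so $a\alpha^2-2\alpha\beta+b\beta^2=0$. Hence the discriminant $1-ab$ is non-negative, and so equals $1$. Thus the product of the four determinants belonging to any two-dimensional face is positive. This property does not depend on the signs of the members.

Fix a transversal $y_1,\dots,y_m$ and write $W_i=\{y_i,\sum_ja_{ij}y_j\}$ with $a_{ii}=1$. The determinants of the transversals are the principal minors of $(a_{ij})$. By the previous paragraph and induction on their size, they all equal $1$. Draw an arrow $i\to j$ when $i\ne j$ and $a_{ij}\ne0$. The principal minor on a shortest directed cycle would be $1\pm\prod a_{ij}\ne1$, the product running over the arrows of the cycle. So there is no cycle, and the matrix is triangular after renumbering.
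\end{proof}

\begin{lemma}\label{two}
Suppose that $m=2$, $d_2\ge3$, and $x^{d_1}\equiv\alpha f_1\pmod{f_2}$ for some $x\in V$ and $\alpha\in\Q^\times$. Then $W_1\subset\Q x$.
\end{lemma}

\begin{proof}
The zeros of $f_2$ are the multiples of the points $p_w=\det(\,\cdot\,,w)\in V^*$, $w\in W_2$. All members of $W_1$ have one and the same non-zero absolute value at all $p_w$. By the congruence, $|x(p_w)|$ is also a non-zero constant.

Restrict to the affine line $x=1$, with coordinate $\theta$. There $f_2$ has $d_2$ real roots, counted with multiplicity, and divides $\varphi-1$, where $\varphi=\alpha f_1$. Each member of $W_1$ is an affine function with constant absolute value on these roots. Suppose that some member is not constant. Then there are at most two distinct roots.

If there are two, every non-constant member vanishes at their midpoint $\theta_0$. So $\varphi=c(\theta-\theta_0)^h$ with $h\ge1$, and $\varphi-1$ has only simple roots. This contradicts $d_2\ge3$. If there is one, it has multiplicity at least three, so $\varphi=1$ and $\varphi'=\varphi''=0$ there. But $(\varphi'/\varphi)'=-\sum_i(\theta-\theta_i)^{-2}<0$, where the $\theta_i$ are the roots of $\varphi$, all of which are real. Hence every member of $W_1$ is constant on the line.
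\end{proof}

\begin{remark}
In comparing two generalized Bott towers without $\C P^1$-stages, Higashitani and Tu use a related count of real roots \cite[Lemma 3.4]{HT}, as well as a specialization argument \cite[Lemma 3.2]{HT} like the one in Proposition~\ref{structure}(2) below. In their setting both systems are triangular from the outset.
\end{remark}

\section{Tower presentations}

A \emph{tower presentation} of a weight system $W$ consists of a basis $x_1,\dots,x_m$ of $V$ and homogeneous generators $g_1,\dots,g_m$ of $I(W)$, such that $g_j\in\Q[x_1,\dots,x_j]$ and the coefficient of $x_j^{\deg g_j}$ in $g_j$ is $1$. We write $V_j$ for the span of $x_1,\dots,x_j$. By Lemma~\ref{polytope} and \eqref{cohB}, a quasitoric manifold with the rational cohomology ring of a projective tower is equivalent to some $M(W)$, where $W$ has a tower presentation with $\deg g_j=\operatorname{rank}E_j$.

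\begin{lemma}\label{exchange}
Given a tower presentation, the lists can be numbered so that for every $j$ we have $\deg g_j=d_j$ and
\begin{equation}\label{adapted}
g_j\equiv\alpha_jf_j\pmod{g_1,\dots,g_{j-1},f_{j+1},\dots,f_m},\qquad\alpha_j\in\Q^\times.
\end{equation}
For any such numbering, $I(W)=(g_1,\dots,g_j,f_{j+1},\dots,f_m)$, and $W_{j+1},\dots,W_m$ form a weight system on $V/V_j$.
\end{lemma}

\begin{proof}
The ideal has height $m$, so $g_1,\dots,g_m$ are minimal generators. Suppose that $g_1,\dots,g_{j-1},f_j,\dots,f_m$ generate, and write $g_j$ as a homogeneous combination of them. By minimality, some $f_i$ with $i\ge j$ has a non-zero constant coefficient. Giving it the number $j$ yields \eqref{adapted}, and allows us to exchange $f_j$ for $g_j$.

Suppose next that $W_j,\dots,W_m$ form a weight system on $V/V_{j-1}$. Choose $w_i\in W_i$ for $i>j$ and evaluate \eqref{adapted} at $p=\det(\,\cdot\,,w_{j+1},\dots,w_m)\in(V/V_{j-1})^*$. We get $x_j(p)^{d_j}=\alpha_jf_j(p)$. So $|\det(x_j,w_{j+1},\dots,w_m)|$ is non-zero and independent of the choices, as required.
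\end{proof}

We call such a numbering \emph{adapted}.

\begin{lemma}\label{top}
If the numbering is adapted and $d_m\ge3$, then $W_i\subset V_{m-1}$ for all $i<m$.
\end{lemma}

\begin{proof}
We use descending induction on $i$. Let $N$ be spanned by $V_{i-1}$ and one member of each $W_j$ with $i<j<m$, so that $N\subset V_{m-1}$. By Lemma~\ref{exchange}, $W_i$ and $W_m$ form a weight system on $V/N$, where $x_i^{d_i}\equiv\alpha_if_i\pmod{f_m}$. Lemma~\ref{two} gives $W_i\subset N+\Q x_i\subset V_{m-1}$.
\end{proof}

The \emph{defect} of a tower presentation is the number of pairs $i<j$ with $\deg g_i\ge3$ and $\deg g_j=2$.

\begin{proposition}\label{structure}
Suppose that $W$ has a tower presentation and that some $d_i\ge3$. Then it has a tower presentation of minimal defect and an adapted numbering with the following properties, where $r$ is the largest index with $d_r\ge3$ and $U=V_{r-1}$.
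\begin{enumerate}
\item For $j>r$ we have $g_j=f_j$ and $W_j=\{x_j-\ell_j,x_j+\ell_j\}$ with $\ell_j\in V_{j-1}\setminus U$.
\item Every element of $V$ which vanishes on the finite set
\[
\Gamma=\{p\in(V/U)^*\mid x_r(p)=1,\ x_j(p)=\pm\ell_j(p)\text{ for }j>r\}
\]
belongs to $U$.
\item The lists $W_1,\dots,W_{r-1}$ lie in $U$, and $g_1,\dots,g_{r-1}$ give a tower presentation of $W|U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Start with any presentation of minimal defect and an adapted numbering. By Lemmas~\ref{exchange} and~\ref{quad}, $W_{r+1},\dots,W_m$ form a triangular system on $V/V_r$. Renumber these lists and change the flag above $V_r$ so that $W_j\subset V_j$ for $j>r$. After a sign change the two members of $W_j$ agree modulo $V_{j-1}$. Take their mean as $x_j$ and their product as $g_j$. This is a tower presentation with the same defect, and the numbering is adapted. If $\ell_j$ were in $U$, we could move $x_j$ and $g_j=x_j^2-\ell_j^2$ to the position just before $x_r$ and $g_r$, which would lower the defect.

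(2) For $j>r$ and $p\in\Gamma$, there is a point of $\Gamma$ which agrees with $p$ on $V_{j-1}$ and has the opposite value of $x_j$. So if an element of $V_j\setminus V_{j-1}$ vanishes on $\Gamma$, then so does $\ell_j\in V_{j-1}\setminus U$. Continuing, we reach an element of $V_r\setminus U$ vanishing on $\Gamma$, which is absurd.

(3) Given $p\in\Gamma$, choose members of $W_{r+1},\dots,W_m$ vanishing at $p$, and let $\pi_p\colon V\to V_r$ be the projection along their span. The face $(\pi_pW_1,\dots,\pi_pW_r)$ has the tower presentation $g_1,\dots,g_r$, and applying $\pi_p$ to \eqref{adapted} shows that its numbering is adapted. By Lemma~\ref{top}, $\pi_pw\in U$ whenever $w\in W_i$ and $i<r$. Thus $w(p)=0$ for every $p\in\Gamma$, and $w\in U$ by (2). Finally, project $V$ onto $U$ along members of $W_r,\dots,W_m$. The image of $I(W)$ is $(f_1,\dots,f_{r-1})$, and by Lemma~\ref{exchange} it is also $(g_1,\dots,g_{r-1})$.
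\end{proof}

\begin{theorem}\label{first}
Let $B$ be a projective tower in which the stages with fiber $\C P^1$, if any, precede all other stages. Then every quasitoric manifold with the rational cohomology ring of $B$ is equivalent to a generalized Bott manifold.
\end{theorem}

\begin{proof}
We show by induction on $m$ that a weight system with a presentation of defect zero is triangular. If all $d_i=2$, this is Lemma~\ref{quad}. Otherwise $r=m$ in Proposition~\ref{structure}. So $W_1,\dots,W_{m-1}$ lie in the hyperplane $U$, and $W|U$ has a presentation of defect zero.
\end{proof}

\section{Substitution of weights}

We keep the notation of Proposition~\ref{structure}, and put $\fa=(f_i\mid i\ne r)$. The complex zero set of $\fa$ is the union of the lines through the points of $\Gamma$. A form of positive degree with no zero on $\Gamma$ therefore completes the generators of $\fa$ to a system of parameters, which is a regular sequence. The same holds in $\Sym(V/U)$. Hence:
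\begin{equation}\label{nzd}
\text{a form with no zero on $\Gamma$ is a non-zero-divisor modulo $\fa$ and modulo $\fa+(U)$.}
\end{equation}

If $w_1,\dots,w_m$ is a transversal and $p\in\Gamma$ is the point where $w_{r+1},\dots,w_m$ vanish, then its determinant is $w_r(p)\det(w_1,\dots,w_{r-1},x_r,\dots,x_m)$. So after rescaling $x_r$ and $g_r$ we have
\begin{equation}\label{adm}
w(p)=\pm1\quad(w\in W_r,\ p\in\Gamma),\qquad\prod_{w\in W_r}w\equiv\pm g_r\pmod\fa .
\end{equation}
Call any list of length $d_r$ with these two properties \emph{admissible}. Replacing $W_r$ by an admissible list gives a weight system with the same determinants up to sign and the same ideal, and Proposition~\ref{structure} remains valid for it with the same presentation. Call an admissible list \emph{straight} if its members agree up to sign modulo $U$.

\begin{lemma}\label{straight}
If $W_r$ is straight, then $W/U$ is triangular.
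\end{lemma}

\begin{proof}
Work modulo $U$. Let $w\in W_r$ and $d=d_r$. By \eqref{adm},
\[
(w^2-x_r^2)\sum_{i=0}^{d-1}w^{2i}x_r^{2(d-1-i)}=w^{2d}-x_r^{2d}\in\fa .
\]
The sum takes the value $d$ on $\Gamma$, so $w^2-x_r^2\in\fa$ by \eqref{nzd}. The ideal of the face $W/(U+\Q w)$ therefore contains $x_r^2$, as well as $x_j^2-\ell_j^2$ for $j>r$. This face is triangular by Lemma~\ref{quad}, and hence so is $W/U$.
\end{proof}

Write $e_i(b)$ for the $i$-th elementary symmetric function of $b_1,\dots,b_t$.

\begin{lemma}\label{subst}
Suppose that $W_r$ is not straight, and let $k$ be minimal with $W_r\subset V_k$. Then $k>r$, and there is a rational number $c>0$ such that, with $z=cx_k$, $y=c\ell_k$ and suitable signs,
\[
W_r=\{a_1,\dots,a_s,\ z+b_1,\dots,z+b_t\},\qquad a_i,b_j\in V_{k-1},\quad t\ge1 .
\]
Moreover the following hold.
\begin{enumerate}
\item The number $t$ is even, and $\sum_{i\ \mathrm{odd}}e_i(b)\,y^{t-1-i}\in\fa$.
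\item The list $W_r'=\{a_1,\dots,a_s,\ y+b_1,\dots,y+b_t\}$ is admissible.
\item If $W_r'$ is straight, then $s\ge1$, $b_j\in U$, and $a_i\equiv\pm y$ modulo $U$.
\item If $s=0$, then $4$ divides $d_r$ and $k\ge r+2$.
\item If $s\ge1$ and $W$ is integral with lattice $\Lambda$, then $c\in\Z$ and $W_r'\subset\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible list in $V_r$ is straight, so $k>r$. Write $w\in W_r$ as $c_wx_k+w'$ with $w'\in V_{k-1}$. By \eqref{adm}, $|w'(p)\pm c_w\ell_k(p)|=1$ for both signs and all $p\in\Gamma$. So one of $w'(p)$ and $c_w\ell_k(p)$ is zero and the other is $\pm1$. By Proposition~\ref{structure}, $\ell_k$ is non-zero at some point of $\Gamma$, so all non-zero $c_w$ have the same absolute value $c$. This gives the form of $W_r$, and a partition $\Gamma=\Gamma_1\sqcup\Gamma_0$ with $\Gamma_1\ne\emptyset$ such that
\[
|y|=|z|=1,\ b_j=0\ \text{ on }\Gamma_1,\qquad y=z=0,\ |b_j|=1\ \text{ on }\Gamma_0 .
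\]

Write $\prod_j(z+b_j)\equiv C+Dz\pmod{z^2-y^2}$ with $C,D\in\Sym V_{k-1}$. The ring $\Sym V/\fa$ is obtained from $\Sym V_r/(f_1,\dots,f_{r-1})$ by successively adjoining the square roots $x_j$ of $\ell_j^2$. In it, $1$ and $z$ are therefore linearly independent over the image of $\Sym V_{k-1}$. Since $g_r\in\Sym V_{k-1}$, \eqref{adm} gives $a_1\cdots a_sD\in\fa$, and so $D\in\fa$ by \eqref{nzd}. If $t$ were odd, $D$ would equal $y^{t-1}=1$ on $\Gamma_1$. Thus $t$ is even, and $D$ is the sum in (1). Also
\[
\prod_j(y+b_j)=C+Dy\equiv C+Dz\pmod\fa ,
\]
and $|y+b_j|=1$ on $\Gamma$. This proves (1) and (2).

At a point $p\in\Gamma_0$ we have $0=D(p)=e_{t-1}(b(p))=\pm\sum_jb_j(p)$. So half of the $b_j(p)$ are $1$ and half are $-1$. Hence, if $\Gamma_0\ne\emptyset$, two of the $y+b_j$ are opposite at a point of $\Gamma_0$ and equal on $\Gamma_1$, and $W_r'$ is not straight. If $\Gamma_0=\emptyset$, then all $b_j\in U$ by Proposition~\ref{structure}(2), and $s\ge1$ because $W_r$ is not straight. This proves (3).

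If $s=0$, we have just seen that $\Gamma_0\ne\emptyset$. The function $f_r$ is constant on $\Gamma$ by \eqref{adm}. It equals $1$ on $\Gamma_1$ and $(-1)^{t/2}$ on $\Gamma_0$, so $4$ divides $t=d_r$. Since $y$ is not constant on $\Gamma$, it is not in $V_r$, and $k-1>r$. This proves (4).

For (5), fix $p\in\Gamma_1$. Take a transversal containing $z+b_1$ and $u=x_k-\ell_k$, whose other members vanish at $p$. Those other members with index less than $k$ span the kernel of $p$ in $V_{k-1}$. Modulo this kernel, $\pm a_1\equiv y\equiv(z+b_1)-cu$. So $\pm c$ is a coordinate of $a_1$ in a basis of $\Lambda$, and $c\in\Z$. Finally, $y+b_j=(z+b_j)-cu\in\Lambda$.
\end{proof}

We call the passage from $W_r$ to $W_r'$ a \emph{substitution}. It lowers $k$, so finitely many substitutions lead to a straight list.

\section{Resonant towers}

We now identify the rings for which the conclusion of Theorem~\ref{first} fails.

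\begin{definition}\label{res}
A generalized Bott tower is \emph{resonant} if it has two consecutive stages
\[
B_r=\PP(E\oplus F),\qquad B_{r+1}=\PP(\C\oplus\gamma_r^{\otimes2}),
\]
where $E$ and $F$ are non-zero sums of line bundles over $B_{r-1}$, the rank of $F$ is even, and all odd Chern classes of $F$ vanish.
\end{definition}

\begin{theorem}\label{exact}
For a projective tower $B$ the following are equivalent.
\begin{enumerate}
\item Every quasitoric manifold with the rational cohomology ring of $B$ is equivalent to a generalized Bott manifold.
\item No resonant generalized Bott tower has the rational cohomology ring of $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a triangular weight system resonant if, for some triangular numbering with flag $(V_j)$ and some $r$,
\begin{equation}\label{resW}
W_r=\{y+a_1,\dots,y+a_s,\ y+b_1,\dots,y+b_t\},\qquad W_{r+1}=\{u,u+2y\},
\end{equation}
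where $a_i,b_j\in V_{r-1}$, $s,t\ge1$, $t$ is even, and $e_i(b)\in(f_1,\dots,f_{r-1})$ for odd $i$. A resonant tower has such a system, with $y=c_1(\gamma_r)$ and $u=c_1(\gamma_{r+1})$.

Conversely, given a resonant system, choose signs and vectors $v_j$ with $W_j\subset v_j+V_{j-1}$, $v_r=y$ and $v_{r+1}=u$. We can successively choose positive integers $N_j$, with $N_{r+1}=N_r$, such that $N_jW_j\subset N_jv_j+\sum_{i<j}\Z N_iv_i$. The lists $N_jW_j$ define a resonant tower and have the same ideal. So resonant systems and resonant towers give the same rational rings.

$(1)\Rightarrow(2)$. In the system of a resonant tower put $z=y+u$, and replace each $y+b_j$ by $z+b_j$. On $V_{r+1}/V_{r-1}$ the two lists in \eqref{resW} become $\{y,\dots,y,z,\dots,z\}$ and $\{z-y,z+y\}$. They form an integral weight system which is not triangular. Hence the whole new system is integral and not triangular. Its ideal is unchanged, because $f_{r+1}=z^2-y^2$ and $\prod_j(z+b_j)$ is a polynomial in $z^2$ modulo $f_1,\dots,f_{r-1}$. Thus (1) fails if (2) does.

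$(2)\Rightarrow(1)$. We show by induction on $m$ that a non-triangular system $W$ with a tower presentation has the same ideal as a resonant system. By Lemma~\ref{quad} some $d_i\ge3$, so Section 5 applies. If $W|U$ is not triangular, we make $W_r$ straight by substitutions and replace $W|U$ by a resonant system with the same ideal. The result is resonant by Lemma~\ref{straight}.

Suppose that $W|U$ is triangular. Then $W_r$ is not straight, by Lemma~\ref{straight}. After performing all substitutions but the last, we may assume that $W_r'$ is straight. The system $W'$ containing it is triangular, and by Lemma~\ref{subst}(3) the list $W_r'$ has the shape in \eqref{resW}. Replace $W_k$ by $cW_k=\{u,u+2y\}$, where $u=z-y$. The subspace $U+\Q y+\Q u$ contains $r+1$ lists, and the quotient by it is a face of a triangular system. So there is a triangular numbering in which $cW_k$ directly follows $W_r'$.

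It remains to check the condition on $e_i(b)$. Take $p\in\Gamma_1$ and apply the projection $\pi_p$ from the proof of Proposition~\ref{structure} to Lemma~\ref{subst}(1). This shows that $\sum_{i\ \mathrm{odd}}e_i(b)(\pi_py)^{t-1-i}$ lies in the ideal $(f_1,\dots,f_{r-1})$ of $\Sym V_r$. As $y(p)\ne0$, the ring $\Sym V_r$ is a polynomial ring in $\pi_py$ over $\Sym U$. Hence each of the coefficients $e_i(b)$ lies in $(f_1,\dots,f_{r-1})$.
\end{proof}

\begin{corollary}
Let $P$ be a product of simplices and let $R$ be $\Q$ or $\Z$. Every quasitoric manifold over $P$ with the $R$-cohomology ring of a generalized Bott manifold is equivalent to one if and only if $P$ is a cube or has no factor $\Delta^1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{exchange} the fibers of the tower have the dimensions $n_i$, so Theorem~\ref{first} gives sufficiency. If $P$ has a factor $\Delta^n\times\Delta^1$ with $n\ge2$, apply the construction in $(1)\Rightarrow(2)$ with $r=1$, $E=\C^{n-1}$ and $F=\C^2$, and multiply by projective spaces. The construction preserves the integral ring. (These two-stage examples occur in \cite{CPS}.)
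\end{proof}

\section{Integral cohomology and homeomorphism type}

We call a product of simplices \emph{exceptional} if it has a factor $\Delta^{4h-1}\times\Delta^1\times\Delta^1$ for some $h\ge1$.

\begin{theorem}\label{homeo}
Let $P=\prod_{i=1}^m\Delta^{n_i}$.
\begin{enumerate}
\item If $P$ is not exceptional, then every quasitoric manifold $M$ over $P$ with the rational cohomology ring of a projective tower has the integral cohomology ring of a generalized Bott manifold.
\item If in addition $m\le2$ or all $n_i\le3$, then $M$ is homeomorphic to a generalized Bott manifold.
\item If $P$ is exceptional, then some quasitoric manifold over $P$ has the rational cohomology ring of a generalized Bott manifold, but does not have the integral cohomology ring of any projective tower.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) applies whenever $\dim M\le8$ or $b_2(M)\le2$. Part (3) for $P=\Delta^3\times\Delta^1\times\Delta^1$ shows that both bounds are sharp.
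\end{remark}

\begin{proof}[Proof of Theorem~\ref{homeo}]
(1) Let $M=M(W)$, with lattice $\Lambda$. We show by induction on $m$ that some triangular integral system with lattice $\Lambda$ has the same ideal. By Lemma~\ref{quad} we may assume that some $d_i\ge3$. Since $P$ is not exceptional, Lemma~\ref{subst}(4) gives $s\ge1$ at every substitution, and Lemma~\ref{subst}(5) shows that the system stays integral. When $W_r$ has become straight, $W/U$ is triangular. Now apply the induction hypothesis to $W|U$.

(2) We claim that substitutions do not change the diffeomorphism type of $M(W)$. If all $n_i\le3$, then $s\ge1$ forces $t=2$. Lemma~\ref{subst}(1) then gives $b_1+b_2=0$, since $\fa$ contains no non-zero linear form. If $m\le2$, then $r=1$ and $k=2$, and the $b_j\in V_1$ are zero because they vanish on $\Gamma_1$. In both cases, up to signs, a substitution replaces pairs $\{b+z,b-z\}$ by pairs $\{b+y,b-y\}$.

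We realize this by an equivariant map of the product of spheres, following the method of \cite{CPS}. The coordinates $(\xi,\eta)$ of $S(W_k)$ have weights $(z-y)/c$ and $(z+y)/c$, where $c$ is a positive integer. If $\zeta_1,\zeta_2$ are coordinates of $S(W_r)$ with weights $b+z,b-z$, then the entries of
\[
\frac1{\sqrt{|\xi|^{2c}+|\eta|^{2c}}}
\begin{pmatrix}\bar\xi^c&\eta^c\\-\bar\eta^c&\xi^c\end{pmatrix}
\begin{pmatrix}\zeta_1\\ \zeta_2\end{pmatrix}
\]
have weights $b+y,b-y$. The transformation is unitary. Applying it to each pair gives a $G$-equivariant diffeomorphism between the two products of spheres, which proves the claim.

We may thus assume that $W/U$ is triangular. Then $M(W)$ is an iterated projectivization of sums of line bundles over $M(W|U)$, and the latter is diffeomorphic to a generalized Bott manifold by induction.

(3) On the lattice with basis $a,b,c$, let $W_1$ consist of $2h$ copies of $a$ and $2h$ copies of $b$, and let
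\[
W_2=\{a+b,\ c\},\qquad W_3=\{a-b-c,\ a-b+c\}.
\]
Setting $a=0$ or $b=0$, one sees that every transversal is a basis. Put $x=a+b+c$ and $u=a-b-c$. Modulo $f_2=(a+b)c$ and $f_3=(a-b)^2-c^2$ we have
\[
(4ab)^2\equiv\bigl((a+b)^2-c^2\bigr)^2\equiv(a+b)^4+c^4\equiv x^4 .
\]
Hence $I(W)=(x^{4h},\,c(c-x),\,u(u+2c))$ over $\Q$, which is the ideal of a generalized Bott manifold. Multiply $M(W)$ by projective spaces to obtain a manifold $M$ over $P$.

Let $\Lambda=H^2(M;\Z)$, and let $Q$ be the kernel of $\Sym^2\Lambda\to H^4(M;\Z)$. It has the basis $f_2,f_3,s_1^2,\dots,s_l^2$, where the $s_i$ come from the added factors $\C P^1$. If $M$ had the integral cohomology ring \eqref{cohB}, the quadratic $g_j$ would form another basis of $Q$. Let $g_j$ be the last of them, and let $p\in\Lambda^*$ be the coordinate functional dual to $x_j$. Then $g_j(p)=1$, and the directional derivative $\partial_p\colon Q\to\Lambda$ has rank one, with kernel spanned by the earlier quadratic $g_i$.

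If some $s_i(p)\ne0$, the rank condition forces $\partial_p$ to kill all members of the first basis other than $s_i^2$, and these span its kernel. We then delete $s_i^2$ and $g_j$ and repeat the argument with this kernel in place of $Q$. So we may assume that all $s_i(p)=0$. The forms
\[
\partial_pf_2=c(p)\,(a+b)+(a+b)(p)\,c,\qquad
\tfrac12\partial_pf_3=(a-b)(p)\,(a-b)-c(p)\,c
\]
are linearly dependent, which gives $c(p)=0$ and $a(p)=\pm b(p)$. Then $f_2(p)=0$ and $f_3(p)\in4\Z$. Every element of $Q$ thus takes a value in $4\Z$ at $p$, contradicting $g_j(p)=1$.
\end{proof}

\section{A counterexample with integral coefficients}

The examples in Theorem~\ref{homeo}(3) are excluded by an integral hypothesis. This last section shows that such a hypothesis is still not sufficient.

\begin{theorem}\label{counter}
There is a quasitoric manifold over $\Delta^4\times\Delta^{16}\times\Delta^1$ which has the integral cohomology ring of a generalized Bott manifold and is not homotopy equivalent to any projective tower.
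\end{theorem}

\begin{remark}
By Theorems~\ref{first} and~\ref{homeo}, the polytope of any such example has at least three factors and at least one factor $\Delta^1$. We do not claim that the dimension is minimal, and we do not determine all polytopes which carry such an example.
\end{remark}

Let $\Lambda$ have the basis $x,y,u$ and put $v=u+2y-x$. Let $k_1,\dots,k_{16}$ consist of $2$ taken once, $0$ taken ten times, and $-2$ taken five times. Define
\begin{gather*}
W_1=W_1'=\{x,x,x,x,x\},\qquad W_3=W_3'=\{u,v\},\\
W_2=\{y,\ y+u+k_1x,\dots,y+u+k_{16}x\},\\
W_2'=\{y,\ y+k_1x,\dots,y+k_{16}x\}.
\end{gather*}
Reducing modulo $x$ shows that $W$ and $W'$ are integral weight systems, and $W'$ is triangular. Put $M=M(W)$.

The numbers $\beta_j=k_j+\frac12$ satisfy $\sum\beta_j=\sum\beta_j^3=0$. So $e_1(\beta)=e_3(\beta)=0$, and $\prod_j(X+\beta_jx)$ is a polynomial in $X^2$ modulo $x^5$. The squares of $X=y+u-x/2$ and $X=y-x/2$ differ by $uv$. Hence $I(W)=I(W')$, and $M$ has the integral cohomology ring of the generalized Bott manifold $M(W')$.

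The obstruction lies in the tangent bundle. We use that on a quasitoric manifold the Chern character is injective on complex $K$-theory.

\begin{lemma}\label{tangent}
If $\phi\colon M\to B$ is a homotopy equivalence to a projective tower, then $\phi^*TB$ is stably isomorphic to $\bigoplus_j\bigoplus_{w\in W_j'}L_w$ as a real bundle.
\end{lemma}

\begin{proof}
Identify the cohomology rings by $\phi^*$. In \eqref{cohB}, $x_1,x_2,x_3$ is a basis of $\Lambda$, and $g_1,g_2,g_3$ are minimal generators of $(x^5,f_2',uv)$, where $f_2'$ is the product of $W_2'$. Their degrees are $2$, $5$ and $17$ in some order. Even modulo $x$, the form $uv$ is not a scalar multiple of a square. So $\deg g_1\ne2$.

Suppose that $\deg g_1=17$. Then $x_1^{17}\equiv\alpha f_2'\pmod{x^5,uv}$ with $\alpha\ne0$. Setting $u=0$ gives $f_2'\equiv(y+\kappa x)^{17}\pmod{x^5}$ for some $\kappa\in\Q$. Comparing the first two power sums of the roots gives $\kappa^2+\sum(k_j-\kappa)^2=0$, which is false. So $\deg g_1=5$, and $x_1^5$ is a multiple of $x^5$ modulo $uv$. Then $x_1$ lies in both $\Q x+\Q u$ and $\Q x+\Q v$, whence $x_1=\pm x$.

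Reducing modulo $x$, we now see that $\deg g_2=17$ and $x_2^{17}\equiv\alpha y^{17}\pmod{x,\,u(u+2y)}$ for some $\alpha$. Write $x_2\equiv\lambda y+\mu u\pmod x$. Setting $u=0$ and $u=-2y$ gives $\lambda^{17}=\alpha=(\lambda-2\mu)^{17}$, so $\mu=0$. Thus $x_1$ and $x_2$ span $\Z x+\Z y$.

Consequently, for each $j$ the rank of $E_j$ is the length of $W_j'$, and there is a sign $\epsilon_j$ such that the members of $\epsilon_jW_j'$ have the form $x_j+a_i$ with $a_i\in H^2(B_{j-1};\Z)$. Their product vanishes. Since the monic relation of this degree satisfied by $x_j$ over $H^*(B_{j-1};\Z)$ is unique, $c(E_j)=\prod_i(1+a_i)$. Therefore $\phi^*(\gamma_j\otimes E_j)$ is stably isomorphic to $\bigoplus_{w\in W_j'}L_{\epsilon_jw}$. The lemma follows, because $L_w\cong L_{-w}$ as real bundles.
\end{proof}

Denote realification by a subscript $\R$, and put
\[
\tau=\Bigl(\sum_{w\in W_2}L_w-\sum_{w\in W_2'}L_w\Bigr)_\R
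=\Bigl((L_u-1)L_y\,(L_x^2+10+5L_x^{-2})\Bigr)_\R\in\KO(M).
\]
Let $N\subset M$ be the facial submanifold on which only the first coordinate of $S(W_2)$ is non-zero. There $y=0$, and the weight system of $N$ consists of $\{x,x,x,x,x\}$ and $\{u,u-x\}$. So $N$ is the bundle $\PP(\C\oplus L_{-x})$ over $\C P^4$, which is diffeomorphic to $\C P^5\#\overline{\C P^5}$. Let $q\colon N\to S^{10}$ collapse the complement of a disc, and let $\omega$ generate $\KO(S^{10})\cong\Z/2$.

\begin{lemma}\label{restrict}
The restriction of $\tau$ to $N$ is $q^*\omega$.
\end{lemma}

\begin{proof}
In $K(N)$ put $\gamma=L_x$ and $\delta=L_u-1$. The relation $u(u-x)=0$ gives $\delta(L_u-\gamma)=0$, so $\bar\delta=-L_u^{-1}\delta=-\gamma^{-1}\delta$. Hence for every $\sigma\in K(N)$ the element
\[
\delta(\sigma+\gamma^{-1}\bar\sigma)=\delta\sigma-\overline{\delta\sigma}
\]
has zero realification. For $\sigma=4\gamma+4$ we have
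\[
\gamma^2+10+5\gamma^{-2}=\gamma^{-2}(\gamma-1)^4+\sigma+\gamma^{-1}\bar\sigma .
\]
So $\tau|_N$ is the realification of $\delta\gamma^{-2}(\gamma-1)^4$. This element has Chern character $ux^4$, a generator of $H^{10}(N;\Z)$, so it is the pull-back under $q$ of a generator of $\widetilde K(S^{10})$. The realification of such a generator is $\omega$.
\end{proof}

Let $J(\xi)$ denote the stable fiber homotopy class of the sphere bundle of $\xi$. We use the following results of Adams \cite[Sections 5 and 6]{Ad}. For a finite connected complex $X$, an orientable class $\xi\in\KO(X)$ has a natural characteristic class $\rho^3(\xi)\in1+\KO(X)\otimes\Z[\frac13]$. If $J(\xi)=0$, then
\[
\rho^3(\xi)=\psi^3(1+\nu)/(1+\nu)\qquad\text{for some }\nu\in\KO(X),
\]
where $\psi^3$ is the Adams operation. On $S^{10}$ one has $\rho^3(\omega)=1+\omega$ and $\psi^3\omega=\omega$.

\begin{lemma}\label{J}
We have $J(q^*\omega)\ne0$.
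\end{lemma}

\begin{proof}
The complement of a disc in $N$ is homotopy equivalent to $\C P^4\vee\C P^4$. By \cite{Fu}, $\KO{}^{-1}(\C P^4)=0$ and $\KO(\C P^4)\cong\Z^2$. So there is an exact sequence
\[
0\longrightarrow\KO(S^{10})\xrightarrow{\ q^*\ }\KO(N)\longrightarrow\Z^4,
\]
and $q^*\omega$ is the unique non-zero torsion element of $\KO(N)$.

If $J(q^*\omega)=0$, then $\psi^3(1+\nu)=(1+\nu)(1+q^*\omega)$ for some $\nu\in\KO(N)$, after inverting $3$. Rationally this says that $\psi^3\nu=\nu$. The eigenvalues of $\psi^3$ on $\KO(N)\otimes\Q$ are $9$ and $81$, so $\nu$ is a torsion element. Thus $\nu$ is $0$ or $q^*\omega$, and $\psi^3\nu=\nu$ holds integrally. As $1+\nu$ is a unit, $q^*\omega$ vanishes after inverting $3$. This is impossible for an element of order two.
\end{proof}

We can now prove Theorem~\ref{counter}. Suppose that $\phi\colon M\to B$ is a homotopy equivalence to a projective tower. By Atiyah \cite{At}, a homotopy equivalence of closed smooth manifolds preserves the stable fiber homotopy class of the tangent sphere bundle, so $J(TM-\phi^*TB)=0$. By Lemma~\ref{tangent}, $TM-\phi^*TB=\tau$. Restricting to $N$ and using Lemma~\ref{restrict}, we get $J(q^*\omega)=0$, contrary to Lemma~\ref{J}. \qed

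\end{document}
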